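# Unital shift equivalence implies continuous orbit equivalence: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix and Ruiz proved that unitally shift equivalent matrices define continuously orbit equivalent one-sided shifts of finite type. We give a short, self-contained proof, with no irreducibility assumption. We read a matrix as a system of equations and pass from one system to the other by defining variables and substituting. The proof uses no classification theorem, K-webs or C\*-algebras. It gives an isomorphism of groupoids directly, and it also reproves Boyle's theorem that shift equivalence implies flow equivalence.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A square $\mathbb N$-matrix $A$ is the adjacency matrix of a finite directed graph. Let $X_A$ be its space of one-sided infinite paths, and let $\sigma$ denote the shift.

A *shift equivalence* from $A$ to $B$ is a pair of $\mathbb N$-matrices $(R,S)$ such that, for some $\ell\ge1$,
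$$RS=A^\ell,\qquad SR=B^\ell,\qquad AR=RB,\qquad SA=BS. \tag{1}$$
(Allowing $\ell=0$ changes nothing: replace $S$ by $SA$.) Write $\mathbf 1$ for a row vector of ones. The shift equivalence is *unital* if
$$\mathbf 1RB^m=\mathbf 1B^{m+k}\quad\text{for some }m,k\in\mathbb N. \tag{2}$$

A homeomorphism $h\colon X_A\to X_B$ is a *continuous orbit equivalence* [Ma] if there are continuous $k,l\colon X_A\to\mathbb N$ with $\sigma^{l(\xi)}h(\xi)=\sigma^{k(\xi)}h(\sigma\xi)$ for all $\xi$, and likewise for $h^{-1}$.

**Theorem A** (Brix–Ruiz [BR, Theorem 5.2]). *Let $A$ and $B$ be square $\mathbb N$-matrices with no zero rows. If they are unitally shift equivalent, then there is a continuous orbit equivalence $h\colon X_A\to X_B$ such that $h(\xi)$ is eventually periodic exactly when $\xi$ is.*

### Previous proofs

For irreducible non-permutation matrices, Theorem A follows from the classification of Matsumoto and Matui [MM], which builds on Franks' theorem [Fr]. For general matrices, the only proof we know is that of [BR]. It combines:

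- normal forms from [ER, AER22];
- Boyle's partitioned $\mathrm{SL}$ equivalence [Bo24];
- the Boyle–Huang theorem on realising K-web isomorphisms [BH];
- the realisation of $\mathrm{SL}_+$ equivalences by graph moves [AER22], which rests on positive factorization theory [Bo02, ERRS];
- the passage from diagonal-preserving C\*-isomorphisms to orbit equivalences [BCW, AER18].

### What is new

Our proof needs none of these results. It uses two elementary moves.

A *system* is a finite set of variables together with one equation $v=f_v$ for each variable $v$, where $f_v$ is a formal $\mathbb N$-linear combination of variables. One variable $o$, the *root*, is distinguished and occurs in no right side. The moves are:

- **(D) Definition.** Add a new variable whose right side involves only old variables.
- **(S) Substitution.** For $v\neq w$, replace one occurrence of $w$ in $f_v$ by $f_w$.

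Write $E\sim E'$ if, up to renaming variables, the systems $E$ and $E'$ are joined by finitely many moves and inverse moves. For a row vector $u$ over $\mathbb N$, let $[A,u]$ be the system
$$o=ux,\qquad x=Ax,$$
where $x$ is a column of variables.

**Theorem B.** *If $(R,S)$ is any shift equivalence from $A$ to $B$, then $[B,u]\sim[A,uS]$ for every $u$.*

Section 2 deduces Theorem A from Theorem B, and Sections 3 and 4 prove Theorem B. Three things keep the proof short.

1. We put the variables of $A$ and $B$ into one system and change its equations one strongly connected component at a time. The root equation stays fixed throughout, so the unit needs no tracking.
2. Cyclic components are handled by an entrywise maximum of two sequences of matrices.
3. The other nontrivial components need only row operations. For these, positivity follows from a three-step exchange of basis vectors.

**Borrowed ideas.** The moves are Tietze transformations of a commutative monoid presentation, and (S) is the positive row operation of [Fr, Bo02]. Adding a large positive row to preserve positivity is a standard device in that theory. Recording the unit by a source vertex follows [AER22]. The matrix $U$ in Section 4, and the use of a polynomial parameter to find its determinant, are Boyle's [Bo24, Section 3]. We prove everything we need about these.

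## 2. The moves preserve orbit equivalence

For a set $H$ of variables, write $g\equiv_H g'$ if the sum $g$ can be turned into $g'$ by repeatedly replacing a summand $w$ by $f_w$, or a summand $f_w$ by $w$, with $w\in H$. We use the following consequence of (S) constantly:

> If $v\notin H$ and $f_v\equiv_H g$, then replacing $f_v$ by $g$ gives an equivalent system.

A system $E$ has a graph, with one edge $v\to w$ for each occurrence of $w$ in $f_v$. Let $X_E$ be the space of infinite paths from $o$. For finite paths $\mu,\nu$ from $o$ with the same endpoint, put
$$Z(\mu,\nu)=\{(\mu\xi,\ |\mu|-|\nu|,\ \nu\xi):\xi\text{ is an infinite path from that endpoint}\}.$$
The union of these sets is a groupoid $G_E$, with product $(\xi,i,\eta)(\eta,j,\zeta)=(\xi,i+j,\zeta)$ and unit space $X_E$. The sets $Z(\mu,\nu)$ form a basis for its topology. For $E=[A,\mathbf 1]$, deleting first edges identifies $X_E$ with $X_A$, and $G_E$ with the usual groupoid $G_A$ of the shift.

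**Lemma 1.** *If $E\sim E'$, then $G_E\cong G_{E'}$ as topological groupoids.*

*Proof.* Move (D) does not change the paths from $o$.

Suppose $E'$ comes from $E$ by (S). Then one edge $e\colon v\to w$ is replaced by edges $[ee']$, one for each edge $e'$ leaving $w$. Since $v\ne w$, no path contains $ee$. So erasing brackets is a bijection $h$ from the finite and infinite paths of $E'$ onto those paths of $E$ that do not end in $e$. It respects endpoints and concatenation.

An element of $G_E$ is represented by a triple $(\mu,\nu,\xi)$, and any two representatives have the form $(\mu,\nu,\gamma\xi)$ and $(\mu\gamma,\nu\gamma,\xi)$. Every element has arbitrarily long representatives in which neither finite path ends in $e$. Hence
$$(\mu,\nu,\xi)\longmapsto(h\mu,h\nu,h\xi)$$
induces a bijection $G_{E'}\to G_E$. It is a homeomorphism because it carries the basis $\{Z(\mu,\nu)\}$ onto the basis $\{Z(h\mu,h\nu)\}$. It is multiplicative because any composable pair has representatives $(\mu,\nu,\xi)$ and $(\nu,\lambda,\xi)$, with product $(\mu,\lambda,\xi)$. ∎

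**Proof of Theorem A from Theorem B.** Substituting in the root equation gives $[A,u]\sim[A,uA]$, and likewise for $B$. So (2), Theorem B and (1) give
$$[B,\mathbf 1]\sim[B,\mathbf 1B^{m+k}]=[B,\mathbf 1RB^m]\sim[B,\mathbf 1R]\sim[A,\mathbf 1RS]=[A,\mathbf 1A^\ell]\sim[A,\mathbf 1].$$
By Lemma 1 there is an isomorphism $\Phi\colon G_A\to G_B$. Let $h\colon X_A\to X_B$ be its restriction to the unit space.

The map $\xi\mapsto\Phi(\xi,1,\sigma\xi)$ is continuous. So $X_A$ has a finite clopen partition such that each piece is mapped into a single $Z(\mu,\nu)$. On that piece,
$$\sigma^{|\mu|}h(\xi)=\sigma^{|\nu|}h(\sigma\xi).$$
The same argument applies to $h^{-1}$, so $h$ is a continuous orbit equivalence. Finally, a point is eventually periodic exactly when its isotropy group is nontrivial, and $\Phi$ preserves this property. ∎

## 3. Row operations between positive systems

Fix sets $J\subseteq Y$ of non-root variables such that the right sides of variables in $Y$ involve only $Y$. For $v\in Y$, put
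$$L_v=f_v-v\in\mathbb Z^Y.$$
Substituting for $w$ in $f_v$ adds $L_w$ to $L_v$.

Let $L$ be the $J\times Y$ matrix with rows $L_j$, $j\in J$. Let $\Lambda\subseteq\mathbb Z^Y$ be the subgroup generated by the $L_v$ with $v\in Y\setminus J$. Congruence of matrices modulo $\Lambda$ is meant row by row. *Positive* means that every entry is strictly positive.

**Lemma 2.** *Let $E,E'$ be two such systems, with the same variables and the same equations outside $J$, where $|J|\ge3$. Suppose their matrices $L,L'$ are positive and $L'\equiv UL\pmod\Lambda$ for an integer matrix $U$ of determinant $1$. Then $E\sim E'$.*

*Proof.* **Step 1: changing one row.** Suppose first that $L$ and $L'$ differ only in row $j$, and that $L'_j-L_j$ is an integer combination of the $L_v$ with $v\in Y\setminus\{j\}$.

Choose $i\in J\setminus\{j\}$. By positivity, we can substitute for $i$ repeatedly to turn $f_j$ into $f_j+nL_i$, and $f'_j$ into $f'_j+nL_i$, for any $n\in\mathbb N$. These two vectors are joined by a sequence of steps $\pm L_v$, $v\neq j$, that does not depend on $n$. For large $n$ all the intermediate vectors are positive, so each step is (S) or its inverse. Thus $E\sim E'$.

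**Step 2: good bases.** In the general case, let
$$K=\{b\in\mathbb Z^J: bL+\Lambda\text{ contains a positive vector}\}.$$
Then
$$b\in K,\ c\in\mathbb Z^J\quad\Longrightarrow\quad c+nb\in K\ \text{ for all large }n. \tag{3}$$
Call an ordered basis $(b_j)$ of $\mathbb Z^J$ *good* if it lies in $K$ and has determinant $1$.

A good basis gives a system: for each $j\in J$, take as row $j$ any positive vector in $b_jL+\Lambda$. By Step 1, the equivalence class of this system does not depend on the choices. Also by Step 1, the class is unchanged if we alter one basis vector by an integer combination of the others, provided the result lies in $K$.

The standard basis gives $E$, and the rows of $U$ give $E'$. So it suffices to show that all good bases give equivalent systems.

**Step 3: bases with a common vector.** Suppose two good bases have the same vector $b$ in the same position. Their other vectors form bases of $\mathbb Z^J/\mathbb Zb$ that differ by a matrix of determinant $1$. By the Euclidean algorithm, one is carried to the other by repeatedly adding one vector to another or subtracting it.

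Perform these operations on the first good basis. As part of each operation, add a large multiple of $b$ to the altered vector, so that it stays in $K$ by (3). We reach a good basis that agrees with the second modulo $b$. Now correct its vectors one at a time. By Step 2, the two bases give equivalent systems.

**Step 4: arbitrary bases.** Let $(b,\dots)$ and $(b',\dots)$ be good bases. Since $|J|\ge3$, there is a surjective homomorphism $\varphi\colon\mathbb Z^J\to\mathbb Z$ with $\varphi(b)=\varphi(b')=0$. Choose $c$ with $\varphi(c)=1$. After adding a multiple of $b$, we may assume $c\in K$.

Each of $b,b'$ is a primitive vector of $\ker\varphi$, and $\mathbb Z^J=\ker\varphi\oplus\mathbb Zc$. So $(b,c)$ and $(b',c)$ both extend to bases of $\mathbb Z^J$. Make these bases good by choosing the sign of the third vector and then adding large multiples of $c$ to all vectors after the second. Step 3 now applies to each consecutive pair in the list
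$$(b,\dots),\qquad(b,c,\dots),\qquad(b',c,\dots),\qquad(b',\dots).\qquad∎$$

## 4. Proof of Theorem B

Take disjoint columns of variables $x=(x_i)$ for $A$ and $y=(y_j)$ for $B$. Let $T$ be the graph on all these variables with adjacency matrix
$$\begin{pmatrix}A&R\\S&B\end{pmatrix}.$$
Call a set $H$ of vertices *closed* if no edge of $T$ leaves it. For closed $H$, let $E_H$ be the system
$$o=uy,\qquad x_i=(Ax)_i\ \ (x_i\in H),\qquad y_j=\begin{cases}(Sx)_j&\text{if }y_j\in H,\\(By)_j&\text{if }y_j\notin H.\end{cases}$$
The variables $x_i\notin H$ are absent from $E_H$.

We have $E_\emptyset=[B,u]$. When $H$ contains all vertices, substituting $y=Sx$ in the root equation and deleting $y$ gives $E_H\sim[A,uS]$. We can pass from $\emptyset$ to the whole vertex set through closed sets, adding one strongly connected component at a time. So it suffices to prove the following.

**Claim.** *Let $J$ be a strongly connected component of $T$ disjoint from $H$, where $H$ and $H\cup J$ are closed. Then $E_H\sim E_{H\cup J}$.*

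### Case 1: $J$ is a single vertex without a loop

If $J=\{x_i\}$, the claim is move (D). If $J=\{y_j\}$, then row $j$ of $B$ and row $j$ of $S$ are supported in $H$, so
$$(By)_j\equiv_H(BSx)_j=(SAx)_j\equiv_H(Sx)_j.$$

### The remaining components

From now on $J$ contains a cycle. Let $A_0,B_0,R_0,S_0$ be the blocks of $A,B,R,S$ with both indices in $J$. A path between vertices of $J$ stays in $J$, so these blocks satisfy (1).

The set $J$ contains both kinds of variable. For instance, if it contained no $y_j$, then $A_0^\ell=R_0S_0=0$, and $J$ would have no cycle.

Since $R_0B_0^kS_0=A_0^{k+\ell}$, every nonempty path in $J$ from $x_i$ to $x_{i'}$ gives a positive $(i,i')$ entry in a positive power of $A_0$. So $A_0$ is irreducible, and likewise so is $B_0$. By (1), neither $R_0$ nor $S_0$ has a zero row.

### Case 2: $A_0$ or $B_0$ is a permutation matrix

By (1), $A_0$ and $B_0$ have the same spectral radius, namely $1$. Being irreducible $\mathbb N$-matrices, both are therefore permutation matrices. By (1) again, $S_0$ has an inverse over $\mathbb N$, so it too is a permutation matrix. Number the variables so that $S_0=I$. Then $A_0=B_0=:P$ and $R_0=P^\ell$.

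Restrict all matrices and columns of variables to the closed set $J\cup H$; this preserves (1). With $J$ listed first, write
$$A=\begin{pmatrix}P&A_1\\0&A_2\end{pmatrix},\qquad B=\begin{pmatrix}P&B_1\\0&B_2\end{pmatrix},\qquad S=\begin{pmatrix}I&S_1\\0&S_2\end{pmatrix}.$$
We must pass from the equations $y_J=Py_J+B_1y_H$ to the equations
$$x_J=Px_J+A_1x_H,\qquad y_J=x_J+S_1x_H. \tag{4}$$

**Interpolation.** For $k\ge0$, put
$$M_k=P^k\,(I\ \ S_1),\qquad N_k=(I\ \ 0)\,A^k,\qquad Z_k=\max(M_k,N_k),$$
where the maximum is entrywise. Clearly $Z_0=M_0$. Also $N_\ell=(I\ \ 0)RS\ge M_\ell$, so $Z_\ell=N_\ell$. From $SA=BS$ and the block form of $A$,
$$M_kA-PM_k=(0\ \ P^kB_1S_2),\qquad N_kA-PN_k=(0\ \ A_1)A^k. \tag{5}$$
Hence $PM_k=M_{k+1}\le M_kA$ and $PN_k\le N_{k+1}=N_kA$. Since $P$ is a permutation matrix and $A\ge0$, taking maxima gives
$$PZ_k\le Z_{k+1}\le Z_kA.$$
All three of these matrices have left block $P^{k+1}$. Therefore
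$$p_k=Z_{k+1}-PZ_k,\qquad q_k=Z_kA-Z_{k+1},\qquad c_k=Z_kA-PZ_k=p_k+q_k$$
are $\mathbb N$-matrices with zero left block. For any such matrix $q$, the sums $qx$ involve only $x_H$, and $qx\equiv_H qAx$. Expanding the definitions gives
$$c_{k+1}=p_kA+Pq_k,\qquad \sum_{k<\ell}q_kA^{\ell-1-k}=Z_0A^\ell-Z_\ell=(0\ \ S_1)A^\ell. \tag{6}$$

**The moves.** Start from $E_H$ and write $z_0=y_J$. By (5), $c_0x=B_1S_2x_H\equiv_HB_1y_H$. So we may take the equations of $z_0$ to be $z_0=Pz_0+c_0x$.

For $k=0,\dots,\ell-1$, given the equations $z_k=Pz_k+c_kx$, do the following.

1. Define a new column of variables by $z_{k+1}=Pz_k+p_kx$.
2. By inverse substitution, change the equations of $z_k$ to $z_k=z_{k+1}+q_kx$.
3. Substitute these in the equations of $z_{k+1}$, obtaining $z_{k+1}=Pz_{k+1}+(Pq_k+p_k)x$.
4. Using $p_kx\equiv_Hp_kAx$ and (6), rewrite this as $z_{k+1}=Pz_{k+1}+c_{k+1}x$.

At the end we have $z_\ell=Pz_\ell+c_\ell x$, and $c_\ell x\equiv_HA_1x_H$ by (5). Substitution turns the equations of $z_0$ into $z_0=z_\ell+\sum_{k<\ell}q_kx$, and $\sum_{k<\ell}q_kx\equiv_HS_1x_H$ by (6).

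Make these two replacements, delete $z_1,\dots,z_{\ell-1}$ in that order, and rename $z_\ell$ as $x_J$. This gives (4), so $E_H\sim E_{H\cup J}$.

### Case 3: neither $A_0$ nor $B_0$ is a permutation matrix

Consider the two families of equations
$$\text{(I)}\quad x=Ax,\ \ y=Sx;\qquad\qquad\text{(II)}\quad x=Ry,\ \ y=By.$$
On any closed set they generate the same relation $\equiv$. Indeed, (I) gives
$$x\equiv A^\ell x=RSx\equiv Ry,\qquad y\equiv Sx\equiv SAx=BSx\equiv By,$$
and the converse is symmetric.

Let $C=E_{H\cup J}$. Let $D\sim E_H$ be obtained from $E_H$ by defining $x_i=(Ry)_i$ for $x_i\in J$. Then $C$ and $D$ have the same variables and the same equations outside $J$. On $J$, the system $C$ uses (I) and $D$ uses (II).

Let $Y$ be the set of vertices reachable from $J$ in $T$. Both $Y$ and $Y\setminus J=Y\cap H$ are closed. So in each of $C$ and $D$, the equations (I) and (II) on $Y$ all hold modulo $\equiv_Y$. Thus each edge $v\to w$ of $T$ in $Y$ gives $v\equiv_Y w+\cdots$, where the dots denote some sum of variables. Following paths, we find that in both systems
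$$v\equiv_Y w+\cdots\qquad\text{for all }v\in J,\ w\in Y. \tag{7}$$

Choose a variable $a\in J$ whose row in $A_0$ has sum at least $2$, and a variable $a'\in J$ whose row in $B_0$ has sum at least $2$. Add to both systems two new variables with equations
$$t=a,\qquad t'=a'.$$
Put $\tilde J=J\cup\{t,t'\}$ and $\tilde Y=Y\cup\{t,t'\}$, so that $|\tilde J|\ge4$. We will apply Lemma 2 to $\tilde J\subseteq\tilde Y$. Let $L^C,L^D$ be the two matrices and $\Lambda$ the common subgroup, as in Section 3.

**The determinant condition.** Put $W=I+A+\dots+A^{\ell-1}$. By (1),
$$\begin{aligned}Ry-x&=W(Ax-x)-R(Sx-y),\\ By-y&=S(Ax-x)+(I-B)(Sx-y).\end{aligned}$$
Reading the rows in $J$ modulo $\Lambda$ gives $L^D\equiv(U(1)\oplus I_2)L^C$, where
$$U(\tau)=\begin{pmatrix}\sum_{k<\ell}\tau^kA_0^k&-\tau^\ell R_0\\ S_0&I-\tau B_0\end{pmatrix}.$$
Over formal power series in $\tau$, the Schur complement of the lower right block is
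$$\sum_{k<\ell}\tau^kA_0^k+\tau^\ell R_0(I-\tau B_0)^{-1}S_0=(I-\tau A_0)^{-1}.$$
So $\det(I-\tau B_0)/\det(I-\tau A_0)$ equals the polynomial $\det U(\tau)$. By symmetry, its reciprocal is also a polynomial. It is therefore constant, and setting $\tau=0$ shows that the constant is $1$. In particular, $\det U(1)=1$.

**Positivity.** We now make $L^C$ positive. In the graph of $C$, every variable in $\tilde J$ has a path to $a$, because $A_0$ is irreducible and $S_0$ has no zero row.

1. The sum $f_a$ contains at least two terms from $J$, counted with multiplicity. Substitute along shortest paths from these terms to $a$. The equation of $a$ becomes $a=a+g$, where $g$ contains $a$. These substitutions do not change $\equiv_Y$.

2. The equation $a=a+g$ produces arbitrarily many copies of $a$ from one. Together with (7) and $t'=a'$, this gives
$$g\equiv_{Y\cup\{t'\}}g'$$
for some $g'$ containing every variable of $Y\cup\{t'\}$ at least twice.

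3. Use $t=a$ to change the equation of $a$ to $a=t+g$. Then substitute in the equation of $t$ to get $t=t+g$. In any sum containing $t$, this new equation adds or removes $g$, which is all that $a=a+g$ did. So $t+g$ can be rewritten as $t+g'$ *without using the equation of $a$*. We may therefore change the equation of $a$ to $a=t+g'$. Now $L_a$ is positive.

4. Take each other $v\in\tilde J$ in turn. It still has a path to $a$, since every right side changed so far contains $a$. Substitute along a shortest such path until $f_v$ contains $a$, and then substitute for $a$ twice. Now $L_v\ge2L_a-v$ is positive.

The same procedure, with $a',t',B_0,R_0$ in the roles of $a,t,A_0,S_0$, makes $L^D$ positive.

Every move just used adds $\pm L_w$ to a row $L_v$, with $v\in\tilde J$ and $w\in\tilde Y\setminus\{v\}$. Modulo $\Lambda$, this is an elementary row operation if $w\in\tilde J$, and it does nothing otherwise. So the two positive matrices are still related, modulo $\Lambda$, by an integer matrix of determinant $1$. Lemma 2 gives $C\sim D$, and hence $E_{H\cup J}\sim E_H$.

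This proves the Claim, and with it Theorems B and A. ∎

## 5. Consequences

**The corollaries in [BR].** Section 2 shows that a unital shift equivalence gives $G_A\cong G_B$. The topological full groups are defined from these groupoids, so they are isomorphic. The Leavitt path algebra of a finite graph without sinks is the Steinberg algebra of its groupoid [CS], so the Leavitt path algebras are isomorphic too. In general, the latter isomorphism cannot be chosen to be graded [BD].

**Boyle's theorem [Bo24].** Move (D) does not change the bi-infinite paths of the graph. For move (S), erasing brackets as in Lemma 1 identifies the new two-sided shift with the first return map of the old one to the clopen set $\{\xi:\xi_{-1}\neq e\}$. Every orbit meets this set at least once in any two consecutive steps. So both moves preserve the flow equivalence class. The two-sided shift of $[A,u]$ is that of $A$. Theorem B therefore also shows that shift equivalence implies flow equivalence for all shifts of finite type.
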